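# A maximum principle for the Westervelt and Jordan–Moore–Gibson–Thompson equations: large plane waves and the limit through shocks

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider plane sound waves radiated by a transducer. We prove that the Westervelt equation never degenerates if the transducer velocity satisfies one explicit one-sided bound. No norm of the data has to be small. The resulting pressure bound is independent of time and of the sound diffusivity, and it is optimal. The same holds for the Jordan–Moore–Gibson–Thompson equation with small relaxation time. As both parameters vanish, a subsequence of solutions converges strongly, beyond shock formation, to a global entropy solution of the inviscid equation.

## 1. Introduction and results

We study the Jordan–Moore–Gibson–Thompson (JMGT) equation
$$
\begin{gathered}
\tau\psi_{ttt}+(1-2k\psi_t)\psi_{tt}-c^2\psi_{xx}-b\psi_{xxt}=0\qquad(x>0),\\
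-\psi_x(0,t)=g(t),\qquad \psi=0\ \text{ for }t\le0 .
\end{gathered}\tag{1}
$$
Here $k,c,\delta>0$, $\tau\ge0$ and $b=\delta+\tau c^2$. The pressure is proportional to $\psi_t$, and $g\in C_c^\infty(0,\infty)$ is the velocity of the transducer. The case $\tau=0$ is the Westervelt equation. Problem (1) is the plane-wave form of the Neumann problem of Kaltenbacher and Nikolić [1]. We pose it on the whole half-line, so no absorbing boundary is needed.

The basic difficulty is that the coefficient
$$h=1-2k\psi_t$$
may vanish.

### Previous results

The existing theory keeps $h$ positive by making a Sobolev norm small; see the surveys [11].

- Global solutions for small data are known for the Westervelt equation [2, 3, 7] and for the JMGT equation [4, 5]. Large JMGT solutions can blow up [8].
- The limit $\tau\to0$ was justified in the weak-$*$ sense for small data in [1]. Bongarti, Charoenphon and Lasiecka [6] proved strong convergence for all time, for data that are bounded in a high energy and small in a lower one.
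- The limit $\delta\to0$ is known locally in time, while the inviscid solution is smooth [9, 10].

These results cover several space dimensions. They do not cover the regime typical of high-intensity ultrasound, in which the signal is fixed, the dissipation is tiny, and shocks form.

For conservation laws, pointwise bounds uniform in the viscosity are classical when the viscosity is artificial [12, 13]. For physical viscosity and for viscoelastic relaxation, the limit has been obtained without such bounds [14, 15, 16]. Those works use constitutive laws that are hyperbolic for all strains, or for which infinite compression costs infinite energy. In (1) the degenerate state $h=0$ has finite energy density, so a pointwise bound is needed.

### New results

Put $\sigma=b/c^2$ and $\kappa=\tau/\sigma\in[0,1)$. Our hypothesis on the size of the signal is
$$
g(t)+\sigma g'(t)\le V\quad\text{for all }t,\qquad\text{where } 0<V<\frac1{3kc}. \tag{A}
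$$
It places no restriction on the duration or energy of the pulse, or on how negative $g$ is. Set
$$h_V=(1-3kcV)^{2/3}.$$

For $\tau>0$, solutions are smooth. For $\tau=0$, a solution is a function in $H^2_tL^2_x\cap H^1_tH^2_x$ on bounded time intervals, with $h\ge0$.

**Theorem 1 (global large solutions).** There is $c_0=c_0(g,V,k,c)>0$ with the following property. If $0<\sigma\le1$, (A) holds, and $0\le\tau\le c_0\sigma^4$, then (1) has a unique global solution, and
$$
1-2k\psi_t\ge h_V\qquad\text{for all }x,t. \tag{2}
$$
If $\delta$ is fixed and (A) holds with $\sigma=\delta/c^2<1$, then for every $T$ and all small $\tau$,
$$\|\psi^\tau-\psi^0\|_{H^1((0,\infty)\times(0,T))}\le C_T\,\tau .$$

The condition $\sigma\le1$ only fixes the unit of time. For the Westervelt equation, therefore, (A) is the only hypothesis.

**Theorem 2 (the limit through shocks).** Suppose $\max g<V<1/(3kc)$. Let $\sigma\to0$ with $0\le\tau\le c_0\sigma^4$, and put $u=2kc\psi_x$. Along a subsequence, $(h,u)$ converges strongly in $L^3_{\rm loc}\times L^2_{\rm loc}$ on $(0,\infty)\times\mathbb R$. The limit satisfies $h\ge h_V$ and is a global weak solution of the inviscid Westervelt problem
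$$
(h^2/2)_t+cu_x=0,\qquad u_t+ch_x=0,\qquad u|_{x=0}=-2kcg, \tag{3}
$$
with $(h,u)=(1,0)$ for $t<0$. It satisfies the entropy inequality
$$
\big(u^2/2+W(h)\big)_t+c\big((h-1)u\big)_x\le0,\qquad W(h)=\tfrac16(h-1)^2(2h+1).
$$

Unless $g\equiv0$, the classical solution of (3) breaks down in finite time, because its characteristics cross.

**Theorem 3 (arbitrary relaxation time).** Let $\tau,\delta>0$ be arbitrary, and assume (A) and $h_V>\kappa$. As long as $h-\kappa<\frac98(h_V-\kappa)$ everywhere, the solution of (1) remains smooth and satisfies (2).

In other words, for every $\tau$, a suitable lower bound on the pressure implies the upper bound (2).

**Proposition 4 (sharpness).** Let $\tau=0$.

1. In (2), $h_V$ cannot be replaced by a larger constant depending only on $V,k,c$.
2. If (1) has a global solution, then $\zeta\int_0^\infty e^{-\zeta t}g\,dt\le1/(\sqrt6\,kc)$ for all $\zeta>0$.

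Applied to long pulses, part 2 shows that global existence fails, for every $\delta$, if the constant $1/3$ in (A) is replaced by any number above $1/\sqrt6\approx0.408$.

To my knowledge these are the first global existence and inviscid limit theorems for these equations in the shock regime. They are one-dimensional. I do not remove the extra hypothesis of Theorem 3 when $\tau>c_0\sigma^4$, and I do not prove uniqueness of the entropy solution.

### The idea

Let $\tau=0$ and $c=1$. Put $A=\partial_t(1+\sigma\partial_t)^{-1/2}$ and $w=(1+\sigma\partial_t)^{1/2}u$. The damped equation is exactly
$$A(h^2/2)+w_x=0,\qquad Aw+h_x=0 .$$
This is the inviscid system with $\partial_t$ replaced by $A$. Now $Af(t)$ is a positive superposition of the backward differences $f(t)-f(t-\theta)$. The Riemann invariants $I_\pm=\frac23h^{3/2}\pm w$ are concave in $(h^2/2,w)$. Hence $AI_\pm\pm h^{-1/2}\partial_xI_\pm\ge0$, and they obey a minimum principle.

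For $\tau>0$ the appropriate square root depends on the state. We use one functional for each reference state and minimize over that state as well as over $x$ and $t$.

## 2. Normalization and local solutions

Replacing $x$ by $x/c$ and $\psi$ by $2k\psi$, we assume $c=1$ and $k=\frac12$. Put $R(h)=\frac23h^{3/2}$, so that $R(h_V)=\frac23-V$. Put $G=g+\sigma g'$. With $h=1-\psi_t$ and $u=\psi_x$, problem (1) reads
$$
u_t+h_x=0,\qquad(\tau h_t+h^2/2)_t+U_x=0,\qquad U=u+\sigma u_t=u-\sigma h_x, \tag{4}
$$
with $U=-G$ at $x=0$.

Let $\tau>0$. In the rest of this section and in Section 3 we use *fast variables*: $t$ is measured in units of $\tau$, and $x$ in units of $\sqrt{\tau\sigma}$. Define
$$
\varepsilon=\sqrt\kappa,\quad y=h-\kappa,\quad f_\pm=-y\mp u/\varepsilon,\quad D_\pm=\partial_t\pm\partial_x,\quad S=(\partial_t+\kappa)^{1/2}.
$$
Functions of $\partial_t$ are the causal operators defined by their Laplace symbols. We apply them to smooth functions that are constant for $t\le0$. On constants they act by the value of the symbol at $0$. The sign $*$ denotes convolution over the whole past.

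The operator $1+\sigma\partial_t$ becomes $S^2/\kappa$, and (4) becomes
$$
\partial_tf_\pm=-D_\mp y,\qquad D_\pm f_\pm=\partial_tS^{-2}(y^2/2). \tag{5}
$$
With $v=S^{-2}(y^2/2)$, this is the semilinear hyperbolic system
$$D_\pm f_\pm=v_t=y^2/2-\kappa v,\qquad y=-(f_++f_-)/2,$$
with $f_+-f_-$ prescribed at $x=0$. The usual iteration along characteristics gives a unique smooth local solution. It is at rest for $x\ge t$, and it continues as long as $y$ stays bounded.

## 3. The maximum principle

### 3.1 Kernels

For $z>0$ set
$$
\mu=(\partial_t+\kappa+z)^{1/2},\quad\lambda=\lambda_z=\sqrt{\kappa+z},\quad B=\partial_t\mu/S,\quad m=\mu(\mu+S),\quad m_0=\lambda(\lambda+\varepsilon).
$$
Stieltjes inversion gives $\mu/S=1+\beta*$ and $S/\mu=1-\tilde\beta*$, where
$$
\beta(t)=\frac1\pi\int_0^ze^{-(\kappa+a)t}\sqrt{\frac{z-a}a}\,da,\qquad
\tilde\beta(t)=\frac1\pi\int_0^ze^{-(\kappa+a)t}\sqrt{\frac a{z-a}}\,da .
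$$
The weight $\pi^{-1}\sqrt{(z-a)/a}$ has moments $z/2$, $z^2/8$, $z^3/16$ of orders $0,1,2$.

Put $\nu=-\beta'$ and $n=(\nu+\kappa\beta)/2$. Then $0<\kappa\beta<n<\nu$, and
$$
B=\partial_t+\tfrac z2-\nu*,\qquad \mu S=\partial_t+\kappa+\tfrac z2-(\nu-\kappa\beta)*,\qquad \tfrac12m-B=\kappa+\tfrac z4+n* . \tag{6}
$$
The operator $m^{-1}=z^{-1}\tilde\beta*$ preserves positivity. Evaluating the last identity of (6) on constants gives
$$
|n|:=\int_0^\infty n=\tfrac14(\lambda-\varepsilon)(\lambda+3\varepsilon)\le\min\{\tfrac12z,\ \tfrac9{32}m_0\}. \tag{7}
$$
The kernel $n$ is a positive mixture of exponentials, hence log-convex. The moments above give $-n'(0)/n(0)\le\kappa+z/2$. Therefore
$$
n(t-\theta)\le e^{(\kappa+z/2)\theta}n(t)\qquad(0\le\theta\le t). \tag{8}
$$

### 3.2 The functionals

Let $\Omega(z)=R(z+\kappa)-\varepsilon z$, so that $\Omega'=\lambda-\varepsilon$. For a small margin $\alpha\ge0$ put
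$$L_-=\tfrac23-\alpha,\qquad L_+=\tfrac23-2V-3\alpha .$$
Define
$$
\varphi^\pm_z=\mu^{-1}\big(Sf_\pm+L_\pm-\Omega(z)\big),\qquad K^\pm_z=\tfrac12(y^2-z^2)-m\varphi_z^\pm .
$$
We omit indices when they are fixed. These functions satisfy
$$
D_\pm K+\tfrac z2K-\nu*K=(y-z)f_t, \tag{9}
$$
$$
f_t=\tfrac14(y^2-z^2)-\tfrac12K-(\kappa+\tfrac z4)\varphi-n*\varphi, \tag{10}
$$
$$
\partial_zK=-\varphi/2. \tag{11}
$$

To prove (9), note that $D_\pm y=2y_t+f_t$ by (5). Hence
$$D_\pm K=yD_\pm y-(B+\partial_t)(y^2/2)=yf_t-(B-\partial_t)(y^2/2).$$
Now substitute $y^2/2=K+m\varphi+z^2/2$, and use $(B-\partial_t)m=zB$ and $B\varphi=f_t$. Identity (10) is the last identity of (6) applied to $\varphi$. Identity (11) follows from $\partial_z\mu=1/(2\mu)$ and $(\lambda+\varepsilon)\Omega'=z$.

Next we compare two reference states. Let $z'=z(1+w)$ with $w>-\frac12$, and let $\mu'$ be the corresponding operator. The definition of $K$ gives
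$$
K_z-K_{z'}=(\mu'-\mu)\mu\varphi_z-\Gamma(z,z'),\qquad
\Gamma(z,z')=\int_z^{z'}\frac{\lambda_\xi-\varepsilon}{\lambda_{z'}+\lambda_\xi}\,(z'-\xi)\,d\xi\ge0 .
$$
We have $(\mu'-\mu)\mu=\frac12zw-\frac12(\mu'-\mu)^2$. Apply the middle formula of (6) to the pair $\mu,\mu'$. It shows that $\frac12(\mu'-\mu)^2$ is convolution with a kernel $j_w\ge0$, a mixture of exponentials with rates between $\kappa+z$ and $\kappa+z'$. Thus
$$
K_z=K_{z'}+\tfrac12zw\,\varphi_z-j_w*\varphi_z-\Gamma(z,z'). \tag{12}
$$
Evaluating the symbol of $j_w$ at $-(\kappa+z/2)$ and using (8), we obtain
$$
n*j_w\le J(w)\,n,\qquad J(w)=\tfrac z4\big(\sqrt{1+2w}-1\big)^2. \tag{13}
$$
The fraction in $\Gamma$ is at most $\xi/(2m_0)$ if $w\ge0$, and at most $z(1+w)^{-1/2}/(2m_0)$ if $w<0$. So (7) gives
$$
|n|\,\Gamma(z,z')\le\frac9{128}z^3w^2\cdot\begin{cases}1+w/3,&w\ge0,\\(1+w)^{-1/2},&w<0.\end{cases} \tag{14}
$$

The next lemma says that positivity of the whole family in the past controls the right side of (9).

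**Lemma 5.** Fix $(x,t)$, a sign, and $z_0>0$. Suppose $K_{z'}(x,t')\ge0$ for all $t'\le t$ and all $z'\ge z_0/2$. If $y=y(x,t)\ge z_0$ and $\frac89\le y/z\le\frac54$, then at $(x,t)$
$$
n*K_z+(y-z)\big(\tfrac14(y^2-z^2)-n*\varphi_z\big)\ge0 .
$$

*Proof.* Write $y=z(1+d)$, and let $\varphi_+,\varphi_-$ be the positive and negative parts of $\varphi=\varphi_z$. We must show
$$n*K_z\ge zd\;n*\varphi-\tfrac14z^3d^2(2+d).$$

Suppose $0\le d\le\frac14$, and take $w=2d(1+d)$. Use (12) where $\varphi>0$, and $K_z\ge0$ elsewhere. This gives, throughout the past,
$$K_z\ge\tfrac12zw\,\varphi_+-j_w*\varphi_+-\Gamma .$$
Since $\frac12zw-J(w)=zd$, (13) and (14) yield
$$n*K_z\ge zd\;n*\varphi_+-\tfrac9{32}z^3d^2(1+d)^2(1+w/3).$$
This suffices, because $(1+d)^2(1+w/3)/(2+d)$ is increasing in $d$ and equals $725/864<8/9$ at $d=\frac14$.

Suppose $-\frac19\le d<0$, and take $w=2|d|\le\frac29$. Use (12) with $z'=z(1+w)$ where $\varphi\ge0$, and with $z'=z(1-w)\ge z_0/2$ where $\varphi<0$. Then
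$$K_z\ge\tfrac12zw|\varphi|-(j_w+j_{-w})*\varphi_+-\max_\pm\Gamma\big(z,z(1\pm w)\big).$$
Here $J(w)+J(-w)\le\frac54zw^2\le\frac12zw$, and both factors in (14) are at most $\frac87$. Hence
$$n*K_z\ge z|d|\;n*\varphi_--\tfrac9{28}z^3d^2 .$$
This suffices, because $\frac9{28}<\frac14(2+d)$. ∎

### 3.3 Invariance

**Proposition 6.** Assume (A) and $z_V:=h_V-\kappa>0$. Let the solution be smooth for $t\le T$. On this time range put
$$Y=\sup|y|,\qquad N=\sup_t\big\||y_t|+|y_x|\big\|_{L^2_x}.$$
Suppose that either

**(a)** $\sup y<\frac98z_V$, or

**(b)** $YN^2\le10^{-5}z_V^4$.

Then $y\ge z_V$ for $t\le T$. Moreover, with $\alpha=0$, we have $K_z^\pm\ge0$ for all $z\ge z_V$.

*Proof.* Take $\alpha>0$ small and define $z_0$ by $R(z_0+\kappa)=(L_++L_-)/2$. Then $z_0\uparrow z_V$ as $\alpha\downarrow0$. We may thus assume $y\le\frac98z_0$ in case (a), and $YN^2\le z_0^4/32000$ in case (b). It suffices to prove that $y>z_0$ and that $K_z^\pm>0$ for all $z\ge z_0/2$.

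**Step 1: the functionals control $y$.** By definition,
$$K^+_{z_0}+K^-_{z_0}=y^2-z_0^2+2(\mu S+S^2)(y-z_0).$$
At rest, $y=1-\kappa>z_0$. At a first point where $y=z_0$, (6) shows that the right side equals
$$4y_t-2(\nu-\kappa\beta)*(y-z_0)<0 .$$
Hence $y>z_0$ as long as $K^\pm_{z_0}\ge0$.

**Step 2: a first zero.** For $x\ge t$ the whole history is at rest, and
$$K^\pm_z=\Gamma(1-\kappa,z)+(\lambda+\varepsilon)(\tfrac23-L_\pm)>0 .$$
By (6), $K_z^\pm=z^2/6+O(z^{3/2})$ as $z\to\infty$, uniformly for $t\le T$. So if positivity fails, there is a first time $t$ at which $K=K_z^\pm(x,t)=0$ for some $x\ge0$, some $z\ge z_0/2$, and one of the signs.

By Step 1, $y>z_0$ at this point. By (11), $\varphi\le0$ there, with equality unless $z=z_0/2<y$. In either case $(y-z)\varphi\le0$.

On the boundary $x=0$, hypothesis (A) gives
$$K^+_z-K^-_z=2\varepsilon(1+\beta*)(V+\alpha-G)>0 .$$
So $x>0$ if the sign is $+$. For either sign, the backward characteristic through $(x,t)$ therefore starts inside the domain, and $D_\pm K\le0$.

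We have $\nu>n$, and $K>0$ in the past. Thus (9) and (10) imply
$$
0>n*K+(y-z)\big(\tfrac14(y^2-z^2)-\Lambda\big),\qquad\Lambda:=n*\varphi . \tag{15}
$$
By Lemma 5, either $y<\frac89z$ or $y>\frac54z$. We rule out both.

**Step 3: case (a).** Put $y_1=\frac98z_0$. Throughout the past, $m\varphi\le(y_1^2-z^2)/2$. Hence $\varphi\le(y_1^2-z^2)/(2m_0)$ there.

If $y<\frac89z$, then $\varphi(x,t)=0$. This forces $z\le y_1<\frac98y$, a contradiction. If $y>\frac54z$, then (7) gives
$$\Lambda\le\tfrac9{64}\big(\tfrac{81}{64}y^2-z^2\big)\le\tfrac14(y^2-z^2),$$
which contradicts (15).

**Step 4: case (b).** Since $\varphi_t=(S/\mu)f_t$, we have $|n|\varphi-n*\varphi=\gamma*f_t$. By (6), the symbol of $\gamma$ at the Laplace variable $\zeta$ is
$$\frac12\Big(1-\frac S\mu\Big)+\frac{\varepsilon\lambda}{2\zeta}\Big(\frac S\mu-\frac\varepsilon\lambda\Big).$$
Thus $\gamma(t)=\frac12\tilde\beta(t)+\frac12\varepsilon\lambda\int_t^\infty\tilde\beta$. This kernel is positive and decreasing, with $\gamma(0)=|n|\le z/2$ and
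$$\int\gamma=\frac\varepsilon\lambda\int t\,n(t)\,dt\le\frac\varepsilon\lambda\int\beta\le1 .$$

Let $P=\gamma*f_t$. By (5), in $L^2_x$ we have
$$\|P\|\le N,\qquad\|P_t\|\le2\gamma(0)N\le zN,\qquad\|D_\pm P\|=\|\gamma*(1-\kappa S^{-2})(yy_t)\|\le2YN .$$
Using $z\ge z_0/2$ and $Y\ge z_0$, we obtain
$$\sup_xP^2\le2\|P\|\|P_x\|\le2(z+2Y)N^2\le80\,YN^2z^4/z_0^4\le z^4/400 .$$

If $y>\frac54z$, then $\varphi\le0$ gives $\Lambda\le z^2/20<\frac14(y^2-z^2)$. If $y<\frac89z$, then $\varphi=0$ and
$$\Lambda\ge-\tfrac1{20}z^2>-\tfrac{17}{324}z^2>\tfrac14(y^2-z^2).$$
Both contradict (15). ∎

Case (a) and the continuation criterion of Section 2 prove **Theorem 3**.

## 4. Proof of Theorem 1

We return to the variables of (4). Constants $C$ depend only on $g$ and $V$.

**Energy.** Let $\tau>0$, and take $c_0\le h_V/24$, so that $\kappa\le h_V/24$. Consider a time interval on which the solution is smooth and $h\ge h_V/2$. As in Kanel's estimate for viscous gases [17], we use both velocities $u$ and $U$. Set
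$$E=\tfrac12(u^2+U^2)+2W(h)+2\tau(h-1)h_t+\tfrac12\tau\sigma h_t^2 .$$
From (4),
$$
E_t+\big(U(2h-2+\sigma h_t)\big)_x+\sigma h_x^2+\sigma(h-2\kappa)h_t^2=0. \tag{16}
$$
Since $|2\tau(h-1)h_t|\le\frac14\tau\sigma h_t^2+4\kappa(h-1)^2$, we have
$$E\ge\tfrac12(u^2+U^2)+W(h)+\tfrac14\tau\sigma h_t^2 .$$

Integrate (16) in $x$ and $t$. After integration by parts in time, the boundary contribution is
$$
-\sigma G\,(h-1)+(2G-\sigma G')\psi-\int_0^t(2G'-\sigma G'')\psi\,dt'\qquad\text{at }x=0 .
$$
With $L^2_x$ norms, the traces satisfy
$$\sigma^2(h-1)^2|_{x=0}\le2\sigma\|h-1\|\|\sigma h_x\|,\qquad\psi^2|_{x=0}\le2\|\psi\|\|u\|,$$
and $\|\psi(t)\|\le t\sup\|h-1\|$. As $G$ has compact support, the boundary contribution is at most $C(\sup_t\int E\,dx)^{1/2}$. Consequently
$$
\sup_t\int\big(u^2+W(h)+\sigma^2h_x^2+\tau\sigma h_t^2\big)dx+\sigma\iint(h_x^2+h_t^2)\,dx\,dt\le C. \tag{17}
$$
In particular, $h\le C\sigma^{-1/2}$.

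**Global existence for $\tau>0$.** In fast variables, (17) gives $Y\le C\sigma^{-1/2}$ and
$$N^2\le2(\tau\sigma)^{-1/2}\sup_t\big(\tau^2\|h_t\|^2+\tau\sigma\|h_x\|^2\big)\le C\kappa^{1/2}\sigma^{-1}.$$
Thus $YN^2\le C(\tau/\sigma^4)^{1/2}$. If $c_0$ is small, Proposition 6(b) applies and improves $h\ge h_V/2$ to $h\ge h_V$. By continuity, $h$ never reaches $h_V/2$. It therefore stays bounded, and the solution is global.

**Existence for $\tau=0$.** Keep $\sigma$ fixed and let $\tau\to0$. With $M=(1+\sigma\partial_t)^{-1/2}$, equation (4) gives
$$
u_x=-M^2(hh_t)-\kappa(1-M^2)h_t . \tag{18}
$$
Hence $u_x,u_t,h_t$ are bounded in $L^2_{x,t}$, and $h-1$ is bounded in $L^\infty_tH^1_x$. Along a subsequence, $h$ converges locally uniformly, and $u$ converges weakly in $H^1$ on bounded time intervals.

The limit solves (1) with $\tau=0$ and satisfies (2), (17), and (16) with "$\le$" in place of "$=$". Finally, $\sigma u_{xt}=-hh_t-u_x\in L^2$, so it has the required regularity.

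**Rate and uniqueness.** Fix $\delta$. For small $\tau$, (A) holds with $\sigma=\delta+\tau$ after a slight increase of $V$. Integrating (1) in time shows that $\Phi=\psi^\tau-\psi^0$ satisfies
$$
\tfrac12(h^\tau+h^0)\Phi_t-\Big(\delta\Phi+\int_0^t\Phi\Big)_{xx}=\tau(u_x^\tau+h^\tau_t),\qquad\Phi_x|_{x=0}=0 .
$$
Multiplying by $\Phi_t$ gives
$$
\frac{h_V}2\|\Phi_t\|^2+\frac d{dt}\Big[\frac\delta2\|\Phi_x\|^2+\Big(\int_0^t\Phi_x,\Phi_x\Big)\Big]\le\|\Phi_x\|^2+\tau\|u_x^\tau+h_t^\tau\|\|\Phi_t\| .
$$
Young's and Gronwall's inequalities yield $\|\Phi_t\|_{L^2L^2}+\|\Phi_x\|_{L^\infty L^2}\le C_T\tau$. The same computation with zero source proves uniqueness for $\tau=0$. ∎

## 5. Proof of Theorem 2

For small $\sigma$, (A) holds. We use the compensated compactness method of Tartar, Murat and DiPerna [13, 18], with entropies supported in half-planes as in [19]. Our invariant region is unbounded, so we give the full argument.

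### 5.1 An approximate system in a quadrant

The operator $M$ is convolution with the probability density $\rho_\sigma(t)=e^{-t/\sigma}/\sqrt{\pi\sigma t}$. The operator $A=M\partial_t$ is given by
$$
Af(t)=\int_0^\infty\big(f(t)-f(t-\theta)\big)\,|\rho_\sigma'(\theta)|\,d\theta . \tag{19}
$$
Put
$$H=(Mh^2)^{1/2},\qquad Q=H^2/2,\qquad r=R(H)+u+V,\qquad s=R(H)-u-V .$$
By Jensen's inequality, $H^3\le Mh^3$. So $H$ is bounded in $L^3_{\rm loc}$.

We claim that for small $\sigma$,
$$
r,s\ge r_0:=\tfrac12\big(\tfrac23-V\big). \tag{20}
$$
For $\tau>0$, work in fast variables. Apply the positive operator $\varepsilon/(S(\mu+S))=(\varepsilon/z)\beta*$ to the inequality $K_z^\pm\ge0$. We have $\beta(t)\le\sqrt{z/(\pi t)}\,e^{-\kappa t}$ and $M=\varepsilon S^{-1}$. Therefore
$$-\varepsilon y\mp u+L_\pm-\Omega(z)\le\tfrac12z^{-1/2}H^2-\tfrac12z(\lambda-\varepsilon).$$
At each point choose $z=H\ge h_V$. This gives
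$$R(H+\kappa)\pm u\ge L_\pm-\varepsilon h .$$
Since $\kappa\le c_0\sigma^3$ and $h\le C\sigma^{-1/2}$, (20) follows. For $\tau=0$ it follows by passing to the limit.

The set $\mathcal D$ defined by (20) is convex in the variables $Z=(Q,u)$, because $R(H)$ is concave in $Q$.

By (4) and (18),
$$
AQ+u_x=e_1:=-\kappa(1-M^2)h_t,\qquad Au+H_x=e_2:=(H-Mh)_x . \tag{21}
$$
Let $\Delta(t)^2=\int(h(t-\theta)-h(t))^2\rho_\sigma(\theta)\,d\theta$. Then $|H-h|\le\Delta$, and (17) gives $\|\Delta\|_{L^2_{x,t}}\le C\sigma^{1/2}$. Also
$$|He_2|=\Big|\int\big(h(t-\theta)-H(t)\big)h_x(t-\theta)\rho_\sigma(\theta)\,d\theta\Big|\le2\Delta\,(Mh_x^2)^{1/2}.$$
Thus, in space-time norms,
$$
\|H-h\|_{L^2}\to0,\qquad\|e_1\|_{L^2}+\|He_2\|_{L^1}\le C. \tag{22}
$$

### 5.2 Entropies

The system $Q_t+u_x=0$, $u_t+H_x=0$ has Riemann invariants $r,s$ and speeds $\pm\ell$, where
$$\ell(r,s)=H^{-1/2}=\big(\tfrac34(r+s)\big)^{-1/3}.$$
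An entropy pair $(\eta,F)$ is a solution of $F_r=\ell\eta_r$, $F_s=-\ell\eta_s$. The compatibility condition is $6(r+s)\eta_{rs}=\eta_r+\eta_s$, or equivalently $\eta_{QQ}=\eta_{uu}/H$. It follows that the Hessian of $\eta$ with respect to $Z$ is the quadratic form
$$
(\eta_{rr}-\eta_{rs})\,dr^2+(\eta_{ss}-\eta_{rs})\,ds^2 . \tag{23}
$$

For $\xi\ge0$ define
$$
\chi_\xi^\pm=\big(\pm(r-\xi)\big)_+^{1/6}(s+\xi)^{1/6},\qquad\ell_\xi(r,s)=\int_0^1\ell\big(\xi+\theta^6(r-\xi),s\big)\,d\theta .
$$
Then $(\chi^\pm_\xi,\ell_\xi\chi^\pm_\xi)$ is an entropy pair in the sense of distributions. Indeed, $\chi$ satisfies the compatibility condition, and $F=\ell_\xi\chi$ equals $\int_\xi^r\ell\chi_r\,dr$. The function $F_s+\ell\chi_s$ is then independent of $r$ and vanishes at $r=\xi$. Note that $\ell_\xi$ is bounded on $\mathcal D$ and **strictly decreasing in $\xi$**.

Call *test pairs* the integrals of these pairs against functions $a(\xi)\in C_c^\infty(0,\infty)$, together with their mirror images under $r\leftrightarrow s$, $F\to-F$. They are smooth, and on $\mathcal D$
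$$
|\partial_r^i\partial_s^j\eta|\le Cr^{1/6-i}s^{1/6-j}\qquad(i+j\le2), \tag{24}
$$
where $C$ now also depends on $a$. For large $r$, differentiate under the integral. For bounded $r$, move the $r$-derivatives onto $a(\xi)(s+\xi)^{1/6}$. In particular,
$$
|\eta|+|F|\le CH^{1/2},\qquad|\eta_Q|\le C,\qquad|\eta_u|+|\eta_H|\le CH. \tag{25}
$$

The entropy $\eta^*=-\chi_0^+=-(rs)^{1/6}$ also satisfies (24) and (25). Moreover,
$$\eta^*_{rr}-\eta^*_{rs}=\tfrac1{36}(rs)^{1/6}\big(5r^{-2}+(rs)^{-1}\big),$$
and symmetrically in $s$. By (23) and (24), $\eta^*$ is convex on $\mathcal D$, and so are $C\eta^*\pm\eta$ for each test entropy $\eta$ and large $C$.

### 5.3 Compactness of the entropy production

Put $D_\eta=\nabla\eta(Z)\cdot AZ-A\eta(Z)$. By (19), $D_\eta\ge0$ whenever $\eta$ is convex on $\mathcal D$. Hence $|D_\eta|\le CD_{\eta^*}$ for every test entropy. Equation (21) gives
$$
(M\eta)_t+F_x=-D_\eta+\eta_Qe_1+\eta_ue_2 . \tag{26}
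$$
The last two terms are bounded in $L^1_{\rm loc}$ by (22) and (25). Testing (26) for $\eta^*$ with a nonnegative cutoff shows that $D_{\eta^*}$ is bounded in $L^1_{\rm loc}$.

So for every test pair, the left side of (26) is bounded in $L^1_{\rm loc}$. By (25) it is also bounded in $W^{-1,6}_{\rm loc}$. Murat's lemma [18] states that a sequence with these two properties is precompact in $H^{-1}_{\rm loc}$.

Since $|H_t|\le(Mh_t^2)^{1/2}$, (17) and (25) give $\|\eta_t\|_{L^1}\le C\sigma^{-1/2}$ on bounded sets. Hence $M\eta-\eta\to0$ in $L^1_{\rm loc}$, and by interpolation in $L^2_{\rm loc}$. Thus $\eta_t+F_x$ is precompact in $H^{-1}_{\rm loc}$.

### 5.4 Reduction of the Young measure

Pass to a subsequence, and let $\langle\cdot\rangle$ denote integration against the Young measure of $(r,s)$ at a point $(x,t)$. The products $\eta_iF_j$ are bounded by $CH$, hence equi-integrable. The div–curl lemma [18] gives, almost everywhere,
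$$
\langle\eta_1F_2-\eta_2F_1\rangle=\langle\eta_1\rangle\langle F_2\rangle-\langle\eta_2\rangle\langle F_1\rangle . \tag{27}
$$
Use a countable family of functions $a$ that approximates every point mass. By dominated convergence, outside one null set (27) holds for all the pairs $(\chi_\xi^\pm,\ell_\xi\chi_\xi^\pm)$ with $\xi>0$.

Suppose $r$ is not constant on the support of the measure. Choose $0<\xi_1<\xi_2<\xi_3$ such that $\{r<\xi_1\}$ and $\{r>\xi_3\}$ both have positive measure. For $i=1,2$, the supports of $\chi^-_{\xi_i}$ and $\chi^+_{\xi_3}$ are disjoint. So (27) gives
$$
\frac{\langle\ell_{\xi_i}\chi^-_{\xi_i}\rangle}{\langle\chi^-_{\xi_i}\rangle}=\frac{\langle\ell_{\xi_3}\chi^+_{\xi_3}\rangle}{\langle\chi^+_{\xi_3}\rangle}\qquad(i=1,2).
$$
The right side of (27) therefore vanishes for the entropies $\chi^-_{\xi_1}$ and $\chi^-_{\xi_2}$. Hence
$$\big\langle\chi^-_{\xi_1}\chi^-_{\xi_2}(\ell_{\xi_1}-\ell_{\xi_2})\big\rangle=0 .$$
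The integrand is nonnegative, and it is positive on $\{r<\xi_1\}$. This is a contradiction.

By symmetry $s$ is constant too, so the Young measure is a point mass. By (22), $(h,u)$ converges almost everywhere along a subsequence to some $(\bar h,\bar u)$ with $\bar h\ge h_V$.

By (17), $\sigma h_t$ and $U-u$ tend to $0$ in $L^2_{x,t}$, and $h^2$ and $u$ are equi-integrable on bounded sets. Passing to the limit in (4) gives $\bar u_t+\bar h_x=0$ and
$$
\iint_{x>0}\big(\tfrac12\bar h^2\phi_t+\bar u\phi_x\big)dx\,dt=\int g(t)\phi(0,t)\,dt\qquad\text{for all }\phi\in C_c^\infty(\mathbb R^2).
$$
This is the weak form of (3).

### 5.5 No concentration of energy

Along a subsequence, $h^3\rightharpoonup\bar h^3+\omega_1$ and $u^2\rightharpoonup\bar u^2+\omega_2$ as measures on $\{x>0\}$. Fatou's lemma gives $\omega_1,\omega_2\ge0$.

The function $\Psi=t-\psi$ is bounded in $H^1_{\rm loc}$, so it converges strongly in $L^3_{\rm loc}$. With $q=\tau h_t+h^2/2$, equation (4) gives
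$$qh-Uu=(q\Psi)_t+(U\Psi)_x .$$
The right side converges in distributions to the same expression for the limit, which equals $\bar h^3/2-\bar u^2$. Hence $\omega_2=\frac12\omega_1$.

On the other hand, (20) gives
$$u^2\le(R(H)+V)^2\le\tfrac{17}{36}H^3+C .$$
Apply Fatou's lemma to $\frac{17}{36}H^3+C-u^2$. Since $H^3\le Mh^3$, and $Mh^3$ has the same weak limit as $h^3$, we get $\omega_2\le\frac{17}{36}\omega_1$.

Therefore $\omega_1=\omega_2=0$, and the convergence is strong in $L^3_{\rm loc}\times L^2_{\rm loc}$. Dropping the dissipation in (16) and passing to the limit gives the entropy inequality. ∎

## 6. Proof of Proposition 4

**Part 1.** Fix $0<V'<V$. Since $\int_0^1dt/(1-t)=\infty$, there is a smooth nondecreasing function $l$, equal to $1$ on a neighbourhood of $(-\infty,0]$, with
$$(1-t)l'<l\ \text{ on }[0,1],\qquad l(1)=h_{V'}^{-1/2}.$$
Let $g=\frac23(1-l^{-3})$ on $[0,1]$, and extend it to a pulse with $\max g<V$. Then (A) holds for small $\sigma$.

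The lines $x=l(t_0)(t-t_0)$ do not cross for $t\le1$. Setting $\bar h=l(t_0)^{-2}$ and $\bar u=R(\bar h)-\frac23$ on them defines a smooth solution of (3) with $\bar h(0,1)=h_{V'}$.

The relative energy $\mathcal E=\frac12(u-\bar u)^2+\int_{\bar h}^h(\xi-\bar h)\xi\,d\xi$ satisfies
$$\mathcal E_t+\big((u-\bar u)(h-\bar h)\big)_x=\sigma(h-\bar h)h_{xx}-\tfrac12\bar h_t(h-\bar h)^2 .$$
At $x=0$ we have $u=\bar u$ and $h_x=\bar h_x$. Hence $\frac d{dt}\int\mathcal E\le C\int\mathcal E+C\sigma^2$. So $h(\cdot,1)\to\bar h(\cdot,1)$ in $L^2$, and
$$\limsup_{\sigma\to0}\ \inf h\le h_{V'}.$$
Now let $V'\uparrow V$.

**Part 2.** Any solution satisfies
$$(u^2/2+W(h))_t+((h-1)U)_x=-\sigma h_x^2 .$$
As in Section 4, this bounds $h-1$ in $L^\infty_tL^2_x$ and $h_x$ in $L^2_{x,t}$. Put
$$X(x)=\zeta\int_0^\infty e^{-\zeta t}h\,dt\ge0,\qquad\bar g=\zeta\int_0^\infty e^{-\zeta t}g\,dt .$$
Then $X-1\in H^1$ and $X'(0)=\zeta\bar g$. The equation $(h^2/2)_{tt}=(1+\sigma\partial_t)h_{xx}$ and Jensen's inequality give
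$$(1+\sigma\zeta)X''\ge\tfrac12\zeta^2(X^2-1).$$
If $\bar g>0$, multiply by $X'$ and integrate over the maximal interval $[0,x_1)$ on which $X'>0$. This yields
$$(1+\sigma\zeta)\,\bar g^2\le\int_0^1(1-\xi^2)\,d\xi=\tfrac23 .$$
In the original units, $\bar g\le1/(\sqrt6\,kc)$. ∎

## References

1. B. Kaltenbacher, V. Nikolić, *Vanishing relaxation time limit of the Jordan–Moore–Gibson–Thompson wave equation with Neumann and absorbing boundary conditions*, arXiv:1902.10606.
2. B. Kaltenbacher, I. Lasiecka, *Global existence and exponential decay rates for the Westervelt equation*, Discrete Contin. Dyn. Syst. Ser. S 2 (2009).
3. S. Meyer, M. Wilke, *Optimal regularity and long-time behavior of solutions for the Westervelt equation*, Appl. Math. Optim. 64 (2011).
4. B. Kaltenbacher, I. Lasiecka, M. Pospieszalska, *Well-posedness and exponential decay of the energy in the nonlinear Jordan–Moore–Gibson–Thompson equation arising in high intensity ultrasound*, Math. Models Methods Appl. Sci. 22 (2012).
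5. R. Racke, B. Said-Houari, *Global well-posedness of the Cauchy problem for the 3D Jordan–Moore–Gibson–Thompson equation*, Commun. Contemp. Math. 23 (2021).
6. M. Bongarti, S. Charoenphon, I. Lasiecka, *Vanishing relaxation time dynamics of the Jordan Moore–Gibson–Thompson equation arising in nonlinear acoustics*, arXiv:2011.11141.
7. *Global smooth behavior in Kuznetsov and Westervelt type viscous wave equations: A unifying approach covering $W^{1,q}$-small initial data*, arXiv:2609.02795.
8. V. Nikolić, M. Winkler, *$L^\infty$ blow-up in the Jordan–Moore–Gibson–Thompson equation*, Nonlinear Anal. (2024).
9. B. Kaltenbacher, V. Nikolić, *Parabolic approximation of quasilinear wave equations with applications in nonlinear acoustics*, arXiv:2011.07360.
10. B. Kaltenbacher, V. Nikolić, *The inviscid limit of third-order linear and nonlinear acoustic equations*, arXiv:2101.05488.
11. B. Kaltenbacher, *Forward and inverse problems in nonlinear acoustics*, arXiv:2502.08194; *On the Jordan–Moore–Gibson–Thompson equation of nonlinear acoustics*, arXiv:2604.06340.
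12. K. Chueh, C. Conley, J. Smoller, *Positively invariant regions for systems of nonlinear diffusion equations*, Indiana Univ. Math. J. 26 (1977).
13. R. DiPerna, *Convergence of approximate solutions to conservation laws*, Arch. Rational Mech. Anal. 82 (1983).
14. G.-Q. Chen, M. Perepelitsa, *Vanishing viscosity limit of the Navier–Stokes equations to the Euler equations for compressible fluid flow*, Comm. Pure Appl. Math. 63 (2010).
15. G. Chen, M.-J. Kang, A. Vasseur, *From Navier–Stokes to BV solutions of the barotropic Euler equations*, arXiv:2401.09305.
16. A. Tzavaras, *Materials with internal variables and relaxation to conservation laws*, Arch. Rational Mech. Anal. 146 (1999).
17. Ya. Kanel', *On a model system of equations of one-dimensional gas motion*, Differential Equations 4 (1968).
18. C. Dafermos, *Hyperbolic Conservation Laws in Continuum Physics*, Springer, chapter "Compensated Compactness".
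19. D. Serre, *La compacité par compensation pour les systèmes hyperboliques non linéaires de deux équations à une dimension d'espace*, J. Math. Pures Appl. 65 (1986); B. Perthame, A. Tzavaras, *Kinetic formulation for systems of two conservation laws and elastodynamics*, Arch. Rational Mech. Anal. 155 (2000).
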